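\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Sel}{Sel}
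\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[Quadratic twists of rank three]{Quadratic twists of rank three:\\ one descent and two families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a number field in which $-1$ is a sum of two squares, such as $\Q(i)$ or $\Q(\sqrt{-3})$. We construct elliptic curves over $K$ with infinitely many quadratic twists of rank exactly three. When $i\in K$, this property holds for $100\%$ of the elliptic curves with rational $4$-torsion. Over an arbitrary number field, we construct elliptic curves with infinitely many quadratic twists of rank exactly two.

Both results come from a specialization theorem for $2$-Selmer groups of twists by a product of arbitrarily many linear forms, whose analytic input is Kai's number field version of the Green--Tao--Ziegler theorem. The case of rank three over $\Q$ remains open.
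\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E$ over a number field $K$. Which integers occur as the rank of infinitely many of its quadratic twists $E^d$? Over $\Q$, Goldfeld predicted that ranks $0$ and $1$ account for almost all twists, so larger ranks have to be sought in thin families. Mestre \cite{Mes}, Stewart and Top \cite{ST}, and Rubin and Silverberg \cite{RS} found polynomials $G$ for which $E^{G(u)}$ has two or three independent points over $\Q(u)$. By Silverman's specialization theorem \cite[Theorem C]{Sil83}, such points stay independent for all but finitely many values of $u$. This bounds the rank from below. The expected upper bound is the following.

\begin{conj}[Silverman \cite{Sil85}]\label{conj:silverman}
Let $\mathcal E$ be a nonconstant elliptic curve over $\Q(u)$, of rank $r$. Then $\mathcal E_u(\Q)$ has rank $r$ or $r+1$ for $100\%$ of $u\in\Q$.
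\end{conj}

In general it is not even known that infinitely many fibers have rank at most $r+1$. A descent on $\mathcal E_u$ requires the factorization of its discriminant, and so leads to questions about prime values of polynomials.

Mazur and Rubin \cite{MR} produced quadratic twists of rank $0$ over every number field. Koymans and Pagano \cite{KP1} had the idea of combining descent with Kai's theorem \cite{Kai} on simultaneous prime values of linear forms. In \cite{KP2} they showed that a generic elliptic curve with rational $2$-torsion has infinitely many quadratic twists of rank exactly $1$. Recently, Achenjang and Woo \cite{AW} proved the Bateman--Horn conjecture for any number of linear forms together with one definite binary quadratic form, and used it to find elliptic curves over $\Q$ with infinitely many quadratic twists of rank exactly $2$. They propose rank $3$ as the next problem \cite[\S10]{AW}. We solve it over every number field that splits Hamilton's quaternions.

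\begin{thma}[see Theorem \ref{thm:rank3}]\label{thm:A}
Let $K$ be a number field in which $-1$ is a sum of two squares. For $100\%$ of the $K$-points $(a_1:a_2:a_3)$ of the conic $a_1^2+a_2^2+a_3^2=0$, ordered by height, there are infinitely many $d\in K^\times/K^{\times2}$ such that
\[
dy^2=x(x-a_1^2)(x+a_2^2)
\]
has rank exactly $3$ over $K$.
\end{thma}

The hypothesis holds for $\Q(\sqrt{-m})$ whenever $m>0$ is squarefree and $m\not\equiv7\bmod8$, and it passes to finite extensions. If $i\in K$, the curves $y^2=x(x-a_1^2)(x+a_2^2)$ are precisely those with $E[4]\subset E(K)$.

\begin{rem}
Theorem \ref{thm:A} does not cover $K=\Q$, which is the setting of \cite{AW}. The three independent points come from an action of the alternating group $A_4$ on the parameter line, and $A_4$ does not embed in $\mathrm{PGL}_2(\mathbb R)$. We also prove no new case of the Bateman--Horn conjecture. Instead, we use families whose degenerate fibers are all rational.
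\end{rem}

With the symmetric group $S_3$ in place of $A_4$, there is no condition on the field. This extends the rank two phenomenon of \cite{AW} from $\Q$ to all number fields, and shows that linear forms suffice to exhibit it.

\begin{thma}[see Theorem \ref{thm:rank2}]\label{thm:B}
Over every number field there are elliptic curves, with infinitely many different $j$-invariants, each of which has infinitely many quadratic twists of rank exactly $2$.
\end{thma}

\begin{rem}
More is known if the curves need not be quadratic twists of one another. Zywina \cite{Zyw} constructed infinitely many elliptic curves of each rank $r\le4$ over every number field, with varying $j$-invariant. Savoie \cite{Sav} obtained ranks $4$ and $6$ over $\Q(i)$ among the quartic twists of $y^2=x^3+x$, which have complex multiplication. Zywina's general criterion requires multiplicative fibers and an elliptic surface of geometric genus $0$. The surface behind Theorem \ref{thm:A} has twelve fibers of type $\mathrm I_0^*$ and geometric genus $5$.
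\end{rem}

The descents in \cite{KP2} and \cite{AW} rest on an explicit basis of a Selmer group, tailored to a polynomial with four or five factors. We need twelve factors, and curves that may have rational $4$-torsion. We therefore prove a statement valid for every product of linear forms.

\begin{thma}[special case of Theorem \ref{thm:criterion}]\label{thm:C}
Let $K$ be a number field and let $n\ge2$ be even. There is a constant $B=B(K,n)$ with the following property. Let $E\colon y^2=(x-e_1)(x-e_2)(x-e_3)$ be an elliptic curve with $e_1,e_2,e_3\in\OO_K$. Suppose that each of $e_1-e_2$ and $e_1-e_3$ has at least $B$ odd prime factors not dividing the other. Let $G$ be a product of $n$ pairwise non-proportional linear forms on $K^2$. Then there are $z\in K^2$, with $G(z)$ in infinitely many square classes, such that every element of $\Sel_2(E^{G(z)})$ is the value at $z$ of an element of the generic Selmer group $\cS(E,G)$.
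\end{thma}

The finite group $\cS(E,G)$ is defined by explicit linear conditions at the roots of $G$ (Definition \ref{defn:generic}). Part \ref{part:descent} proves Theorem \ref{thm:C}. Parts \ref{part:three} and \ref{part:two} construct the two families and bound their generic Selmer groups.

\part{Descent in split families of twists}\label{part:descent}

\section{Proof outline}

Write $G=cL_1\cdots L_n$. Kai's theorem lets us prescribe $z$ locally at a finite set $S$ of places while making each $L_j(z)$ prime outside $S$. The Selmer conditions at these $n$ unknown primes can then be rewritten, by Hilbert reciprocity, in terms of the local data at $S$. Reciprocity does not determine the Legendre symbols between the unknown primes. We make those symbols irrelevant with one auxiliary place, which we call an \emph{anchor}. The Selmer group is then a function of the local data alone (\S\ref{sec:data}).

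We shrink this group by two kinds of moves (\S\ref{sec:shrink}). The first forces a prime chosen by Chebotarev's theorem to divide some $L_k(z)$, and lowers the dimension by two. When no such move is left, we show that the dimension is bounded independently of $E$. The second move changes the reduction at a bad place of $E$ from nonsplit to split multiplicative. Followed if necessary by a move of the first kind, it lowers the dimension by one. Each use spends a bad place of $E$, which is why the uniform bound matters.

Computing Selmer groups of fibers from local data, and shrinking them with auxiliary primes, is the method of Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS}. The rules for changing one local condition are due to Klagsbrun, Mazur and Rubin \cite{KMR13,KMR14}. The idea of using multiplicative places of $E$ to gain freedom, and that of discarding the condition at one of the unknown primes, come from \cite{KP1,KP2}; see also \cite{AW}.

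\section{Background and notation}

Throughout, $K$ is a number field. An \emph{odd place} is a finite place not above $2$. We write $(\ ,\ )_w\in\F_2$ for the additive Hilbert symbol, and $\OO_S$ for the ring of $S$-integers. Dimensions are taken over $\F_2$.

\begin{setup}
Fix an elliptic curve $E\colon y^2=f(x)=(x-e_1)(x-e_2)(x-e_3)$ with $e_1,e_2,e_3\in K$. Put $V=E[2]$ and $T_l=(e_l,0)$. For the twist $E^d\colon dy^2=f(x)$ we identify $E^d[2]$ with $V$.
\end{setup}

For a field $F\supset K$ we have $H^1(F,V)=F^\times\otimes V$, which we write additively. A homomorphism from a subgroup of $F^\times$ to $\F_2$ becomes a $V$-valued map after tensoring with $V$, and we keep the same symbol for it. For instance, $\ord_w\kappa$ and $(\kappa,x)_w$ lie in $V$ when $\kappa\in K_w^\times\otimes V$ and $x\in K_w^\times$. At an odd place, $\kappa$ is unramified if and only if $\ord_w\kappa=0$. The local Tate pairing is
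\[
\langle x\otimes v,\ x'\otimes v'\rangle_w=(x,x')_w\,\langle v,v'\rangle,
\]
where $\langle v,v'\rangle\in\F_2$ is the Weil pairing. For two global classes, the local pairings sum to zero.

Let $\cL_w(d)\subset K_w^\times\otimes V$ be the image of the Kummer map of $E^d(K_w)$. It is isotropic, and has dimension $2$ if $w$ is odd. On $2$-torsion points the Kummer map of $E$ is given by \cite[Proposition X.1.4]{Sil09}:
\begin{equation}\label{eq:delta}
\delta(T_l)=(e_l-e_m)\otimes T_p+(e_l-e_p)\otimes T_m,\qquad\{l,m,p\}=\{1,2,3\}.
\end{equation}
Multiplying the $e_l$ by $d$ shows that the Kummer map of $E^d$ sends $v\in V$ to $\delta(v)+d\otimes v$.

We say that an odd place $w$ has \emph{type} $T_l$ if $\ord_w(e_m-e_p)>\ord_w(e_l-e_m)$. These are the odd places of potentially multiplicative reduction. At an odd place with no type, the three differences have equal valuations, so some quadratic twist has good reduction.

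\begin{lemma}\label{lem:local}
Let $w$ be an odd place, let $d\in K_w^\times$, and let $\epsilon\in K_w^\times$ be a nonsquare unit.
\begin{enumerate}
\item[(a)] If $E^d$ has good reduction, then $\cL_w(d)$ is the unramified subgroup.
\item[(b)] If $E$ has good reduction and $\ord_wd$ is odd, then $\cL_w(d)=\{\delta(v)+d\otimes v:v\in V\}$. This group contains no nonzero unramified class.
\item[(c)] If $w$ has type $T$ and $E^d$ has split multiplicative reduction, then
\[
\cL_w(d)=K_w^\times\otimes T,\qquad \cL_w(\epsilon d)=\langle\,\epsilon\otimes T,\ x\otimes T+\epsilon\otimes T'\,\rangle
\]
for some $x\in K_w^\times$, where $T'\in V\smallsetminus\{0,T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is standard. In (b), the class $\delta(v)$ is unramified, so $\ord_w(\delta(v)+d\otimes v)=v$. Hence the $2$-torsion points already account for all four classes.

For (c), the Tate uniformization of $E^d$ maps $\mu_2$ onto $\langle T\rangle$, since $T$ is the point of order $2$ with nonsingular reduction. The composite $K_w^\times\to E^d(K_w)\to K_w^\times\otimes V$ is therefore $x\mapsto x\otimes T$, and its image has order $4$. The curve $E^{\epsilon d}$ is uniformized by the norm one torus of the unramified quadratic extension. The points of that torus give the class $\epsilon\otimes T$. The point $T'$ gives the class $(\delta(T')+d\otimes T')+\epsilon\otimes T'$, in which the bracket lies in $\cL_w(d)$.
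\end{proof}

We will use three consequences of (c).
\begin{enumerate}
\item[(M1)] If $E^d$ has multiplicative reduction at a place $w$ of type $T$, then $\ord_w\cL_w(d)\subset\langle T\rangle$.
\item[(M2)] The split and nonsplit conditions intersect in $\langle\epsilon\otimes T\rangle$. The other two classes in the split condition have valuation $T$.
\item[(M3)] Every pure tensor $x\otimes v$ in the nonsplit condition is unramified.
\end{enumerate}

By a \emph{Selmer structure} $\cF$ we mean a family of local conditions of the form $\cF_w=\cL_w(d_w)$, unramified at almost all $w$. The $d_w$ need not come from a global element. We write $\Sel(\cF)\subset K^\times\otimes V$ for the group of classes satisfying all these conditions.

\begin{lemma}[Klagsbrun--Mazur--Rubin]\label{lem:KMR}
Let $\cF$ and $\cF'$ be Selmer structures that agree outside an odd place $w$.
\begin{enumerate}
\item[(a)] If $\cF_w\cap\cF'_w=0$ and $\Sel(\cF)\to\cF_w$ is surjective, then its kernel is $\Sel(\cF')$.
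\item[(b)] If $\dim(\cF_w\cap\cF'_w)=1$, then one of $\Sel(\cF)$ and $\Sel(\cF')$ is a subgroup of index $2$ in the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The Tate pairing comes from a quadratic form for which every $\cL_w(d)$ is Lagrangian; see \cite[\S4]{PR} and \cite[\S5]{KMR13}. Let $W\subset K_w^\times\otimes V$ be the image of the group of global classes satisfying the conditions away from $w$. By Poitou--Tate duality, $W$ is Lagrangian \cite[\S3]{KMR13}. The two Selmer groups are the preimages of $W\cap\cF_w$ and $W\cap\cF'_w$. In case (a) we have $W=\cF_w$, and the claim follows. In case (b), the dimensions of these two intersections have opposite parity \cite[Proposition 2.4]{KMR13}, and each contains $W\cap\cF_w\cap\cF'_w$ with codimension at most one. See also \cite[\S11.2]{AW}.
\end{proof}

The analytic input to the descent is the following.

\begin{thm}[Kai \cite{Kai}]\label{thm:kai}
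Let $L_1,\dots,L_n$ be pairwise non-proportional linear forms on $K^2$. There is a finite set of places, including the archimedean ones, such that the following holds for every finite set $S$ containing it. For each $w\in S$, let $z_w\in K_w^2$ satisfy $\prod_jL_j(z_w)\ne0$. Then there is $z\in\OO_S^2$ such that
\begin{itemize}
\item $z$ is as close as we like to $z_w$ at each finite $w\in S$;
\item $L_j(z)$ and $L_j(z_w)$ have the same sign at each real $w$;
\item $L_1(z),\dots,L_n(z)$ generate distinct nonzero prime ideals of $\OO_S$.
\end{itemize}
\end{thm}

See \cite[\S\S12--13]{Kai}, in particular Proposition 13.2, and the formulation in \cite[\S2]{Zyw}. The freedom to prescribe signs is part of Kai's main theorem. It plays no role in Theorem \ref{thm:A}, where $K$ has no real place. The $n$ primes can be made to avoid any given finite set: add that set to $S$, and require $z$ to be integral and the $L_j(z)$ to be units there.

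\section{Selmer groups of local data}\label{sec:data}

\subsection{Main statement}

\begin{setup}
Let $n\ge2$ be even. Let $G=cL_1\cdots L_n$, where $c\in K^\times$ and the $L_j$ are pairwise non-proportional linear forms on $K^2$. Fix nonzero $u_j\in K^2$ with $L_j(u_j)=0$.
\end{setup}

Let $\cH$ be the group of formal sums
\[
\xi=\kappa+\sum_{j=1}^nL_j\otimes v_j,\qquad\kappa\in K^\times\otimes V,\quad v_j\in V.
\]
Such a sum has a value $\xi(z)\in F^\times\otimes V$ at each $z\in F^2$ with $G(z)\neq0$. We call $\xi$ \emph{even} if $\sum_jv_j=0$. In that case $\xi(z)$ does not change when $z$ is scaled. The $2$-torsion points give the even elements
\[
\tau(v)=\delta(v)+G\otimes v,\qquad v\in V.
\]
If $\xi$ is even, then $\xi+\tau(v_k)$ does not involve $L_k$, and we can evaluate it at $u_k$. This defines a linear map
\begin{equation}\label{eq:eta}
\eta_k(\xi)=\kappa+\delta(v_k)+c\otimes v_k+\sum_{j\ne k}L_j(u_k)\otimes(v_j+v_k)\ \in K^\times\otimes V,
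\end{equation}
which vanishes on $\tau(V)$.

\begin{defn}\label{defn:generic}
The \emph{generic Selmer group} $\cS(E,G)$ is the group of even $\xi\in\cH$ such that $\eta_k(\xi)=0$ for all $k$.
\end{defn}

By \eqref{eq:eta}, an element of $\cS(E,G)$ is determined by $(v_1,\dots,v_n)$. Let $c_K<\infty$ be the dimension of the group of classes in $K^\times/K^{\times2}$ with even valuation at every odd place.

\begin{thm}\label{thm:criterion}
Let $R$ be a set of $r$ odd places, and for $w\in R$ let $z_w\in K_w^2$ satisfy $G(z_w)\ne0$. Put
\[
D=2n+c_K+r+2,\qquad B(K,n,r)=r+nD.
\]
Suppose that, for two different $T\in V$, the curve $E$ has at least $B(K,n,r)$ places of type $T$. Then there are $z\in K^2$, with $G(z)$ in infinitely many classes of $K^\times/K^{\times2}$, such that
\[
\Sel_2(E^{G(z)})\subset\bigl\{\xi(z)\ :\ \xi\in\cS(E,G),\ \ \xi(z_w)\in\cL_w(G(z_w))\text{ for all }w\in R\bigr\}.
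\]
\end{thm}

Theorem \ref{thm:C} is the case $R=\emptyset$.

\subsection{Local data and anchors}

Fix a finite set $S_0$ containing $R$, the places above $2$, and the set in Theorem \ref{thm:kai}. Take it so large that $\OO_{S_0}$ is a principal ideal domain, the $L_j$ and $u_j$ have coefficients in $\OO_{S_0}$, and
\[
c,\qquad e_l-e_m\ \ (l\ne m),\qquad L_j(u_k)\ \ (j\ne k)
\]
are units of $\OO_{S_0}$.

\begin{defn}
A \emph{local datum} $\bz$ consists of a finite set $S\supset S_0$ and of points $z_w\in K_w^2$ with $G(z_w)\neq0$, for $w\in S$. A \emph{realization} of $\bz$ is a point $z\in\OO_S^2$ such that $L_j(z)\in L_j(z_w)K_w^{\times2}$ for all $j$ and all $w\in S$, and such that the ideals $\fp_j=L_j(z)\OO_S$ are distinct primes.
\end{defn}

By Theorem \ref{thm:kai}, every local datum has realizations with $G(z)$ in infinitely many square classes. Let $\cH_S\subset\cH$ be the subgroup on which $\kappa\in\OO_S^\times\otimes V$. Since $\OO_S$ is a principal ideal domain, evaluation at a realization identifies $\cH_S$ with the group of classes unramified outside $S\cup\{\fp_1,\dots,\fp_n\}$. This group contains $\Sel_2(E^{G(z)})$.

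For $x\in\OO_S^\times$ put
\[
[x]_j=\sum_{w\in S}\bigl(x,L_j(z_w)\bigr)_w\in\F_2 .
\]
By Hilbert reciprocity, $[x]_j$ is the additive Legendre symbol of $x$ at $\fp_j$, for every realization. Note that $\eta_j(\xi)\in\OO_S^\times\otimes V$ for every even $\xi\in\cH_S$.

\begin{defn}\label{defn:selz}
The group $\Sel(\bz)$ consists of the even $\xi\in\cH_S$ such that
\[
\xi(z_w)\in\cL_w(G(z_w))\ \text{ for all }w\in S,\qquad[\eta_j(\xi)]_j=0\ \text{ for all }j.
\]
\end{defn}

\begin{defn}
An \emph{anchor} for $\bz$ is a place $w_*\in S\smallsetminus S_0$ together with an element $\varpi\in\OO_S^\times$ that is a square at every place of $S\smallsetminus\{w_*\}$ and satisfies
\[
\cL_{w_*}(G(z_{w_*}))=\varpi\otimes V,\qquad[\varpi]_j=1\ \text{ for all }j.
\]
\end{defn}

An anchor remains an anchor if we change $z_w$ at a place $w\ne w_*$, or if we add to $S$ a place at which $\varpi$ is a square.

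We say that $z_w$ is \emph{near} $u_k$ if $L_j(z_w)\in L_j(u_k)K_w^{\times2}$ for all $j\ne k$. Every neighborhood of $u_k$ contains points at which $L_k$ lies in a prescribed square class. So we may choose $z_w$ near $u_k$ with either $L_k(z_w)$ or $G(z_w)$ in any square class we like.

\begin{lemma}\label{lem:anchor}
Every local datum with $S=S_0$ acquires an anchor after one suitable place is added.
\end{lemma}

\begin{proof}
By Dirichlet's theorem for ray classes, there is a prime element $\varpi\in\OO_K$ that is a square at all places of $S_0$. Let $w_*\notin S_0$ be its place. By Hilbert reciprocity, every $S_0$-unit is a square at $w_*$. This applies to $-1$, to $c$, to the $L_j(u_k)$ and to the $e_l-e_m$. In particular, $\delta(V)$ is trivial at $w_*$.

Choose $z'\in K_{w_*}^2$ near $u_1$ with $L_1(z')\in\varpi K_{w_*}^{\times2}$, and put $z_{w_*}=\epsilon z'$ for a nonsquare unit $\epsilon$. Modulo squares we have $L_1(z_{w_*})=\epsilon\varpi$ and $L_j(z_{w_*})=\epsilon$ for $j>1$. Since $(\varpi,\varpi)_{w_*}=(\varpi,-1)_{w_*}=0$, this gives $[\varpi]_j=1$ for all $j$. As $n$ is even, $G(z_{w_*})=\varpi$ modulo squares, and Lemma \ref{lem:local}(b) gives $\cL_{w_*}(G(z_{w_*}))=\varpi\otimes V$.
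\end{proof}

\begin{lemma}\label{lem:realize}
Let $z$ be a realization of an anchored local datum $\bz$, and let $\xi\in\cH_S$.
\begin{enumerate}
\item[(a)] If $\xi(z)\in\cL_{w_*}(G(z))$, then $\xi$ is even.
\item[(b)] If $\xi$ is even, then $\xi(z)\in\cL_{\fp_j}(G(z))$ if and only if $[\eta_j(\xi)]_j=0$.
\end{enumerate}
Consequently, evaluation at $z$ is an isomorphism $\Sel(\bz)\to\Sel_2(E^{G(z)})$.
\end{lemma}

\begin{proof}
For (a), pair $\xi(z)$ with $\varpi\otimes v$. The local pairing vanishes at $w_*$ by isotropy, and at the other places of $S$ because $\varpi$ is a square there. It equals $[\varpi]_j\langle v_j,v\rangle=\langle v_j,v\rangle$ at $\fp_j$, and it vanishes elsewhere. Hence $\langle\sum_jv_j,v\rangle=0$ for all $v\in V$.

For (b), the point $z$ is congruent modulo $\fp_j$ to a nonzero multiple of $u_j$. The element $\xi+\tau(v_j)$ is even and does not involve $L_j$. So its value at $z$ agrees, locally at $\fp_j$, with the unramified class $\eta_j(\xi)$. Now apply Lemma \ref{lem:local}(b).
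\end{proof}

\subsection{Changing one place}

Two different local data are realized with unrelated primes $\fp_j$. The next proposition shows that Lemma \ref{lem:KMR} can nevertheless be used to compare them.

\begin{prop}\label{prop:compare}
Let $\bz$ and $\bz'$ be local data with the same set $S$ and the same anchor. Suppose that they differ only at an odd place $w\neq w_*$, where both $z_w$ and $z'_w$ are near $u_k$. Put $\cL=\cL_w(G(z_w))$ and $\cL'=\cL_w(G(z'_w))$. Then there are Selmer structures $\cF,\cF'$ that agree outside $w$, with $\cF_w=\cL$ and $\cF'_w=\cL'$, and identifications
\[
\Sel(\bz)=\tau(V)\oplus\Sel(\cF),\qquad\Sel(\bz')=\tau(V)\oplus\Sel(\cF').
\]
Both are induced by a single evaluation map, under which localization at $w$ corresponds to $\xi\mapsto\eta_k(\xi)\in K_w^\times\otimes V$.
\end{prop}

\begin{proof}
We have $\Sel(\bz)=\tau(V)\oplus\Sel^k(\bz)$, where $\Sel^k(\bz)$ is the subgroup on which $v_k=0$. We claim that the condition $[\eta_k(\xi)]_k=0$ may be omitted from the definition of $\Sel^k(\bz)$. Let $z$ be a realization of $\bz$, and suppose that $\xi$ satisfies all the other conditions. Then $\xi(z)$ lies in the local Kummer image of $E^{G(z)}$ at every place except perhaps $\fp_k$, where it equals $\eta_k(\xi)$. Pairing it with the Selmer class $\tau(v)(z)$ gives $\langle[\eta_k(\xi)]_k,v\rangle=0$ for all $v$, which proves the claim. The same argument applies to $\bz'$, using a realization of $\bz'$.

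Now keep the realization $z$ of $\bz$. Let $\cF$ consist of the local Kummer images of $E^{G(z)}$, except that we impose the unramified condition $\cL_{\fp_k}(1)$ at $\fp_k$. Obtain $\cF'$ from $\cF$ by replacing $\cL$ with $\cL'$ at $w$. By Lemma \ref{lem:realize}(a), every element of $\Sel(\cF)$ or $\Sel(\cF')$ has the form $\xi(z)$ with $\xi\in\cH_S$ even and $v_k=0$.

For such $\xi$ we have $\xi(z_w)=\xi(z'_w)=\eta_k(\xi)$ in $K_w^\times\otimes V$. Moreover, the symbols $[\ ]_j$ with $j\neq k$ are the same for $\bz$ and $\bz'$. By the claim and Lemma \ref{lem:realize}(b), evaluation at $z$ therefore maps $\Sel^k(\bz)$ onto $\Sel(\cF)$ and $\Sel^k(\bz')$ onto $\Sel(\cF')$.
\end{proof}

\section{Shrinking the Selmer group}\label{sec:shrink}

In this section $\bz$ is a local datum with anchor $(w_*,\varpi)$. A \emph{test character} is a homomorphism $\sigma\colon\OO_S^\times\to\F_2$ with $\sigma(\varpi)=0$.

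\begin{lemma}\label{lem:test}
Let $\xi\in\Sel(\bz)$. If $\sigma(\eta_k(\xi))=0$ for every test character $\sigma$, then $\eta_k(\xi)=0$.
\end{lemma}

\begin{proof}
The hypothesis says that $\eta_k(\xi)=\varpi\otimes v$ for some $v\in V$. Then $v=[\eta_k(\xi)]_k=0$.
\end{proof}

\begin{lemma}[First move]\label{lem:move1}
Suppose that $\sigma\circ\eta_k\colon\Sel(\bz)\to V$ is surjective for some $k$ and some test character $\sigma$. Then one can add a place to $\bz$ so as to obtain an anchored local datum whose Selmer group is the kernel of this map.
\end{lemma}

\begin{proof}
By Kummer theory and Chebotarev's theorem, there is a place $q\notin S$ whose additive Legendre symbol restricts to $\sigma$ on $\OO_S^\times$. In particular, $\varpi$ is a square at $q$.

First add $q$ to $S$, with $z_q$ near $u_k$ and $L_k(z_q)$ a square. All the $L_j(z_q)$ then have even valuation, and the local condition at $q$ is the unramified one. This condition forces $\kappa\in\OO_S^\times\otimes V$, and $q$ contributes nothing to the symbols $[\eta_j(\xi)]_j$. So the Selmer group has not changed.

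Next replace $z_q$ by a point near $u_k$ at which $G$ has odd valuation. The result follows from Proposition \ref{prop:compare}, Lemma \ref{lem:local}(b) and Lemma \ref{lem:KMR}(a).
\end{proof}

Call an odd place $w\in S_0\smallsetminus R$ \emph{spare for $(k,T)$} if it has type $T$, the point $z_w$ is near $u_k$, and $E^{G(z_w)}$ has nonsplit multiplicative reduction.

\begin{lemma}[Second move]\label{lem:move2}
Suppose that $\Sel(\bz)\not\subset\cS(E,G)$, and that for each $k$ there are spare places for $(k,T)$ for two different values of $T$. Then, by changing $\bz$ at one spare place and adding at most one new place, one obtains an anchored local datum whose Selmer group has dimension $\dim\Sel(\bz)-1$.
\end{lemma}

\begin{proof}
Take $\xi\in\Sel(\bz)\smallsetminus\cS(E,G)$. By Lemma \ref{lem:test}, there are $k$ and a test character $\sigma$ such that $v=\sigma(\eta_k(\xi))$ is nonzero. Choose a place $w$ that is spare for $(k,T)$ with $T\neq v$. Let $\bz'$ be obtained by replacing $z_w$ with a point $z'_w$ near $u_k$ for which $E^{G(z'_w)}$ has split multiplicative reduction.

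By Proposition \ref{prop:compare}, (M2) and Lemma \ref{lem:KMR}(b), one of $\Sel(\bz)$ and $\Sel(\bz')$ has index $2$ in the other. If $\Sel(\bz')$ is the smaller, we are done. Otherwise, take $\xi'\in\Sel(\bz')\smallsetminus\Sel(\bz)$. At $w$, the class $\eta_k(\xi)$ satisfies both local conditions, while $\eta_k(\xi')$ satisfies only the split one. By (M2),
\[
\ord_w\eta_k(\xi)=0,\qquad\ord_w\eta_k(\xi')=T.
\]
The test characters $\sigma$ and $\sigma+\ord_w$ both send $\eta_k(\xi)$ to $v$. Their values on $\eta_k(\xi')$ differ by $T\notin\langle v\rangle$. Hence one of them, composed with $\eta_k$, maps $\Sel(\bz')$ onto $V$. Lemma \ref{lem:move1} now lowers the dimension by two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We first build a local datum on $S_0$. At $w\in R$ we use the given $z_w$. At every other odd place of $S_0$, we choose $z_w$ near one of the $u_k$ in such a way that $E^{G(z_w)}$ has good or nonsplit multiplicative reduction. Each of the two given types $T$ occurs at $nD$ or more places outside $R$. So we can arrange that, for each of them and each $k$, there are at least $D$ spare places for $(k,T)$. At the remaining places of $S_0$ we choose $z_w$ arbitrarily. Add an anchor by Lemma \ref{lem:anchor}, and call the result $\bz_0$.

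Apply Lemma \ref{lem:move1} as many times as possible. We reach an anchored datum $\bz$, with $\Sel(\bz)\subset\Sel(\bz_0)$, for which no map $\sigma\circ\eta_k$ is surjective. We claim that
\begin{equation}\label{eq:bound}
\dim\Sel(\bz)\le D.
\end{equation}
Let $M\subset\Sel(\bz)$ be the subgroup on which all the $v_j$ vanish. It has codimension at most $2n$, it lies in $\OO_S^\times\otimes V$, and each $\eta_k$ is the identity on it. The test characters thus give a vector space of linear maps $M\to V$, all of rank at most one. By Lemma \ref{lem:test}, their common kernel is zero.

If two maps of rank one have different images and their sum has rank at most one, then they have the same kernel. It follows that the nonzero maps in our space either all have the same kernel or all have the same image $\langle v\rangle$. In the first case $\dim M\le1$.

In the second case $M\subset\OO_S^\times\otimes v+\varpi\otimes V$, so the elements of $M$ of the form $x\otimes v$ make up a subgroup of codimension at most one. These elements lie in $\Sel(\bz_0)$. By Lemma \ref{lem:local}(a) and (M3), each such $x$ has even valuation at all odd places outside $R\cup\{w_*\}$. Therefore $\dim M\le c_K+r+2$. This proves \eqref{eq:bound}.

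Now apply Lemma \ref{lem:move2} for as long as the Selmer group is not contained in $\cS(E,G)$. By \eqref{eq:bound} this happens at most $D$ times, so the spare places do not run out. We end with an anchored datum that is unchanged at $R$ and whose Selmer group lies in $\cS(E,G)$. By Lemma \ref{lem:realize}, all of its realizations have the required property.
\end{proof}

\part{Elliptic curves of rank three}\label{part:three}

\section{Main statement \& a tetrahedral quadratic twist family}

\begin{setup}\label{set:conic}
Assume that $-1$ is a sum of two squares in $K$. Then the conic
\[
\cC\colon X_1^2+X_2^2+X_3^2=0
\]
has a $K$-point. Fix a triple $X(z)$ of binary quadratic forms over $K$ that defines an isomorphism $\PP^1\to\cC$. Indices of coordinates are read modulo $3$. Let $\iota_m$ be the rotation that fixes $X_m$ and negates the other two coordinates, and let $\beta(X_1,X_2,X_3)=(X_2,X_3,X_1)$. These generate a group $\Gamma\cong A_4$ with normal subgroup $\Gamma_0=\{1,\iota_1,\iota_2,\iota_3\}$. For each $\gamma\in\Gamma$, fix $g_\gamma\in\mathrm{GL}_2(K)$ such that $X(g_\gamma z)$ is a constant multiple of $\gamma X(z)$.
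\end{setup}

The two fixed points on $\cC$ of a rotation $\rho\in\Gamma\smallsetminus\{1\}$ are cut out by the plane orthogonal to its axis. Let $F_\rho$ be the equation of this plane. Thus $F_{\iota_m}=X_m$, and the four subgroups of order $3$ give the four forms $X_1\pm X_2\pm X_3$, with $F_\beta=X_1+X_2+X_3$. No two of these seven forms have a common zero on $\cC$ over a field of characteristic other than $2$. Comparing zeros gives identities of binary quadratic forms in $\alpha$:
\begin{equation}\label{eq:fixed}
\det(g_\gamma\alpha,\,g_{\gamma\rho}\alpha)=c_{\gamma,\rho}\,F_\rho(X(\alpha)),\qquad c_{\gamma,\rho}\in K^\times.
\end{equation}

Let $\alpha\in K^2$ and $\ba=(a_1,a_2,a_3)=X(\alpha)$, and assume that none of the seven forms vanishes at $\ba$. Put $A_m=a_m^2$. Since $A_1+A_2+A_3=0$, the quantity
\begin{equation}\label{eq:Delta}
\Delta=A_kA_{k+2}-A_{k+1}^2=A_1A_2+A_2A_3+A_3A_1=-\tfrac14\prod(a_1\pm a_2\pm a_3)
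\end{equation}
does not depend on $k$, and it is nonzero. Let $E_\ba$ be the curve $y^2=f(x)=(x-e_1)(x-e_2)(x-e_3)$ with $(e_1,e_2,e_3)=(-A_2,A_1,0)$, so that
\[
e_k-e_{k+1}=A_{k+2}.
\]
This is the curve of Theorem \ref{thm:A}. Up to isomorphism it depends only on the point $\ba\in\cC(K)$. We twist it by
\[
G=\Delta\,\ell_1\ell_2\ell_3,\qquad\ell_k=A_{k+1}X_1^2-A_kX_2^2.
\]
Substituting $X=X(z)$ makes $G$ a binary form of degree $12$.

The form $\ell_k$ vanishes at the four points $(\pm a_k:\pm a_{k+1}:\pm a_{k+2})$ of $\cC$. These are the points $\gamma\ba$ with $\gamma$ in one coset of $\Gamma_0$. Put
\[
u_\gamma=g_\gamma\alpha,\qquad L_\gamma(z)=\det(z,u_\gamma).
\]
As a polynomial in $(z,\alpha)$, the form $\ell_k$ has bidegree $(4,4)$. It is therefore a constant multiple of the product of the $L_\gamma$ over that coset. Hence
\begin{equation}\label{eq:split}
G=c_0\,\Delta\prod_{\gamma\in\Gamma}L_\gamma,
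\end{equation}
where $c_0\in K^\times$ does not depend on $\alpha$. By \eqref{eq:fixed}, the twelve factors are pairwise non-proportional.

\begin{prop}\label{prop:sections3}
The twist $E_\ba^G$ has rank at least $3$ over $K(\cC)$.
\end{prop}

\begin{proof}
We regard points of the twist as solutions of $Gy^2=f(x)$ in functions $x,y$ on the cone over $\cC$, homogeneous in $X$ of degrees $0$ and $-3$. Put
\[
x_k=\frac{A_1A_2A_3}{\Delta}\cdot\frac{\ell_k}{A_kX_1^2}.
\]
By \eqref{eq:Delta},
\[
x_k-x_{k+1}=\frac{A_1A_2A_3}{\Delta}\Bigl(\frac{A_{k+1}}{A_k}-\frac{A_{k+2}}{A_{k+1}}\Bigr)=-A_{k+2}=e_{k+1}-e_k.
\]
So $x=x_k+e_k$ does not depend on $k$, and $f(x)=x_1x_2x_3$. This gives the point
\[
P_1=\Bigl(x,\ \frac{A_1A_2A_3}{\Delta^2X_1^3}\Bigr).
\]
It has infinite order because $x$ is nonconstant.

The $\ell_k$ are invariant under $\Gamma_0$, and $\ell_k\circ\beta=\ell_{k-1}$ on the cone. So $G$ is invariant under $\Gamma$, and $\Gamma$ acts on the group of points by substitution. Let $P_2=P_1\circ\beta$ and $P_3=P_1\circ\beta^2$. Then $P_m\circ\iota_l$ equals $P_m$ if $l=m$, and equals $-P_m$ otherwise. Thus $P_1,P_2,P_3$ belong to three different characters of $\Gamma_0$, so they are independent.
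\end{proof}

\begin{rem}
The curve $Y^2=G$ has genus $5$ and an action of $A_4\times\Z/2$. That the Jacobian of such a curve contains the cube of an elliptic curve is known; see Paulhus \cite{Pau}. The three points can also be viewed as an instance of the method of Rubin and Silverberg \cite{RS}, applied to the cyclic permutations of the roots of $f$. What matters for us is the complete splitting \eqref{eq:split}.
\end{rem}

Fix a finite set $\Sigma$ of places that contains the archimedean places, those above $6$, and those with at most $12$ elements in the residue field. Take it so large that, outside $\Sigma$, the parametrization $X$ has good reduction, the $g_\gamma$ are integral with unit determinant, and $c_0$ and the $c_{\gamma,\rho}$ are units. The set $\Sigma$ does not depend on $\ba$.

\begin{defn}
A place $w\notin\Sigma$ \emph{detects} the form $F_\rho$ at $\ba\in\cC(K)$ if
\[
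\ord_wF_\rho(\ba)=1+\min_m\ord_wa_m .
\]
The point $\ba$ is \emph{admissible} if each of $X_1$, $X_2$, $X_3$ and $X_1+X_2+X_3$ is detected at $\ba$ by at least $2B(K,12,3)$ places.
\end{defn}

If $w$ detects one of the seven forms, and $\ba$ is scaled to be primitive at $w$, then the other six forms take unit values at $\ba$. In particular, none of the seven vanishes at an admissible point.

\begin{thm}\label{thm:rank3}
If $\ba$ is admissible, then $E_\ba^d(K)$ has rank exactly $3$ for infinitely many $d\in K^\times/K^{\times2}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}, assuming Theorem \ref{thm:rank3}]
Let $w\notin\Sigma$ split completely in $K(i,\sqrt{-3})$. Each of the seven forms has two simple zeros on $\cC$ over the residue field of $w$. So the points of $\cC(K_w)$ at which $w$ detects a given form make up an open and closed set of relative measure $\gg1/Nw$. The sum of $1/Nw$ over these places diverges. By the second Borel--Cantelli lemma, a large finite set of such places witnesses admissibility on a set of product measure as close to $1$ as we like. The points of $\cC(K)\cong\PP^1(K)$, ordered by height, are equidistributed in every finite product of the $\cC(K_w)$ \cite{Pey}. Hence the admissible points have density one.
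\end{proof}

\section{The generic Selmer group}

\begin{setup}
Let $\ba$ be admissible. Choose places $w_1,w_2,w_3$ detecting $X_1,X_2,X_3$, and a place $w_0$ detecting $X_1+X_2+X_3$. Scale $\alpha$ so that it is primitive at these four places. Then $\ba$ and the $L_\gamma$ are primitive there too. Let $R=\{w_1,w_2,w_3\}$. For $w\in R$, choose $z_w$ so that all twelve values $L_\gamma(z_w)$ are units. This is possible because the residue field has more than $12$ elements. By \eqref{eq:split}, $G(z_w)$ is then a unit.
\end{setup}

If $i\notin K$, we carry out the descent on $E=E_\ba$. If $i\in K$, we use instead the quotient of $E_\ba$ by $(0,0)$, which is
\begin{equation}\label{eq:isog}
E\colon y^2=x\bigl(x-(a_2+ia_1)^2\bigr)\bigl(x-(a_2-ia_1)^2\bigr);
\end{equation}
see \cite[Example III.4.5]{Sil09}. In both cases $E$ has rational $2$-torsion, and $E^d$ has the same rank as $E_\ba^d$. Also, $E$ has good reduction at $w_0$ and multiplicative reduction at each $w\in R$. For \eqref{eq:isog}, this follows from
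\begin{equation}\label{eq:diffs}
(a_2+ia_1)^2-(a_2-ia_1)^2=4ia_1a_2,\qquad(a_2+ia_1)(a_2-ia_1)=-a_3^2.
\end{equation}

\begin{prop}\label{prop:selmer5}
The elements $\xi\in\cS(E,G)$ such that $\xi(z_w)\in\cL_w(G(z_w))$ for all $w\in R$ form a group of dimension at most $5$.
\end{prop}

\begin{proof}
Write $\xi=\kappa+\sum_\gamma L_\gamma\otimes v(\gamma)$. Recall that $\xi$ is determined by the function $v\colon\Gamma\to V$. Let $\Gamma$ act on such functions by $(\rho v)(\gamma)=v(\gamma\rho)$. Put $h_m=\ord_{w_m}\kappa\in V$, and regard it also as a constant function.

By \eqref{eq:fixed}, $L_{\gamma\rho}(u_\gamma)$ has the same valuation as $F_\rho(\ba)$ at each of our four places. For $m=1,2,3$, apply $\ord_{w_m}$ to the equations $\eta_\gamma(\xi)=0$. Only the term $\rho=\iota_m$ of the sum in \eqref{eq:eta} contributes, and we obtain
\begin{equation}\label{eq:invol}
(1+\iota_m)v+\ord_{w_m}\delta(v)=h_m .
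\end{equation}
At $w_0$, the terms $\rho=\beta^{\pm1}$ contribute. So does the constant $c=c_0\Delta$, by \eqref{eq:Delta}. This gives
\begin{equation}\label{eq:three}
(1+\beta+\beta^2)v=h_0 .
\end{equation}
Finally, $\ord_{w_m}\xi(z_{w_m})=h_m$ for $m=1,2,3$. By (M1),
\begin{equation}\label{eq:toric}
h_m\in\langle\text{type of }w_m\rangle\qquad(m=1,2,3).
\end{equation}

\medskip\noindent\textbf{Case 1 ($i\notin K$).}
Here $w_m$ has type $T_m$. By \eqref{eq:delta} we have $\delta(t)=(-1)\otimes\omega t$ for $t\in V$, where $\omega$ is the automorphism $T_l\mapsto T_{l+1}$. So \eqref{eq:invol} reads $(1+\iota_m)v=h_m$. The identity
\begin{equation}\label{eq:groupring}
1+\iota_3=(1+\iota_1)+\iota_1(1+\iota_2)\quad\text{in }\F_2[\Gamma]
\end{equation}
gives $h_1+h_2+h_3=0$. In view of \eqref{eq:toric}, the triple $(h_1,h_2,h_3)$ is $(0,0,0)$ or $(T_1,T_2,T_3)$. It thus suffices to show that the $\xi$ with $h_1=h_2=h_3=0$ form a group of dimension at most $4$.

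For such $\xi$, the function $v$ is constant on the cosets of $\Gamma_0$. We can therefore write $\xi=\kappa'+\sum_k\ell_k\otimes t_k$ with $t_1,t_2,t_3\in V$. By \eqref{eq:Delta}, at a zero of $\ell_k$ we have $\ell_{k+1}=\Delta$ and $\ell_{k-1}=-\Delta$ modulo squares. The equation $\eta_\gamma(\xi)=0$ at such a zero becomes
\[
\kappa'+\Delta\otimes(t_1+t_2+t_3)+(-1)\otimes(\omega t_k+t_k+t_{k-1})=0.
\]
Since $-1$ is not a square in $K$, the vector $\omega t_k+t_k+t_{k-1}$ does not depend on $k$. This vector and $t_3$ together determine $t_2$ and $t_1$. So the dimension is at most $4$, as required.

\medskip\noindent\textbf{Case 2 ($i\in K$).}
Let $T=(0,0)$ on the curve \eqref{eq:isog}. Let $N\colon V\to V$ be the map whose kernel and image are both $\langle T\rangle$. By \eqref{eq:diffs} and \eqref{eq:delta}, the places $w_1$ and $w_2$ have type $T$, and $\ord_{w_1}\delta=\ord_{w_2}\delta=N$. The place $w_3$ has a type different from $T$, and $\ord_{w_3}\delta=0$. Thus \eqref{eq:invol} reads
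\[
(1+\iota_1)v=Nv+h_1,\qquad(1+\iota_2)v=Nv+h_2,\qquad(1+\iota_3)v=h_3.
\]
By \eqref{eq:toric}, the first two right-hand sides take values in $\langle T\rangle$. Then $h_3\in\langle T\rangle$ by \eqref{eq:groupring}, and so $h_3=0$ by \eqref{eq:toric}. Hence $\iota_3v=v$, and the function
\[
g=(1+\iota_1)v=(1+\iota_2)v
\]
is invariant under $\Gamma_0$.

Now apply $1+\iota_3$ to \eqref{eq:three}. Conjugation by $\beta^{\pm1}$ takes $\iota_3$ to $\iota_1$ or $\iota_2$, so we get $\beta g+\beta^2g=0$. Therefore $g$ is invariant under all of $\Gamma$, that is, $g$ is constant. So is $Nv=g+h_1$. Both constants lie in $\langle T\rangle$. If both vanish, then $v$ is a function $\Gamma/\Gamma_0\to\langle T\rangle$. The dimension is thus at most $2+3=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank3}]
We apply Theorem \ref{thm:criterion} to $E$, $G$ and $R$. The places that detect $X_1$ all have the same type, and each place that detects $X_3$ has one of the other two types. By admissibility, two different types therefore each occur at $B(K,12,3)$ or more places.

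Theorem \ref{thm:criterion} and Proposition \ref{prop:selmer5} give points $z$, with $d=G(z)$ in infinitely many square classes, such that $\dim\Sel_2(E^d)\le5$. Since $E^d$ has rational $2$-torsion,
\[
\rank E_\ba^d(K)=\rank E^d(K)\le\dim\Sel_2(E^d)-2\le3.
\]
These $z$ give infinitely many points of $\PP^1(K)$. The curve $E_\ba^G$ is nonconstant over $\overline K(\cC)$, because $G$ is not a square. By Proposition \ref{prop:sections3} and \cite[Theorem C]{Sil83}, all but finitely many of its fibers have rank at least $3$.
\end{proof}

\part{Elliptic curves of rank two over every number field}\label{part:two}

\section{A dihedral quadratic twist family}

\begin{setup}
Let $K$ be any number field. Let $\Pi$ be the plane $X_1+X_2+X_3=0$, with the permutation action of $S_3$ and the alternating form $\det(X,Y)=X_1Y_2-X_2Y_1$. Let $s_m$ be the transposition fixing $m$. For $\ba=(a_1,a_2,a_3)\in\Pi(K)$, put
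\[
b_m=a_{m+1}-a_{m+2},\qquad Q=a_1^2+a_2^2+a_3^2.
\]
We say that a finite place $w\nmid6$ \emph{detects} $a_m$ if $\ord_wa_m=1+\min_l\ord_wa_l$.
\end{setup}

If $w$ detects $a_m$ and $\ba$ is primitive at $w$, then the other two coordinates, the three $b_l$ and $Q$ are all units at $w$. Direct expansion gives
\begin{equation}\label{eq:ab}
a_mb_{m+1}-a_{m+1}b_m=-Q,\qquad a_mb_{m+1}+a_{m+1}b_m=2a_{m+2}b_{m+2},
\end{equation}
and also $\sum_ma_m^3b_m=0$.

\begin{thm}\label{thm:rank2}
Suppose that each of $a_1$ and $a_2$ is detected by at least $B(K,6,0)$ places. Then
\[
E\colon y^2=x(x-a_1^3b_1)(x+a_2^3b_2)
\]
has infinitely many quadratic twists of rank exactly $2$ over $K$.
\end{thm}

By weak approximation, infinitely many points of $\PP(\Pi)(K)$ satisfy the hypothesis. The $j$-invariant of $E$ is a nonconstant function of this point, so Theorem \ref{thm:B} follows.

\begin{proof}
Number the roots so that $e_m-e_{m+1}=a_{m+2}^3b_{m+2}$. For $\gamma\in S_3$ put $u_\gamma=\gamma\ba$ and $L_\gamma(X)=\det(X,u_\gamma)$. Then
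\begin{equation}\label{eq:S3}
L_{\gamma\rho}(u_\gamma)=\pm\det(\ba,\rho\ba)=
\begin{cases}\pm a_mb_m&\text{if }\rho=s_m,\\ \pm Q/2&\text{if $\rho$ has order }3.\end{cases}
\end{equation}
These values are nonzero, so the six forms $L_\gamma$ are pairwise non-proportional. We take
\[
G=2^7Q\prod_{\gamma\in S_3}L_\gamma=2Q\,\ell_1\ell_2\ell_3,\qquad\ell_m=a_m^2(X_2-X_3)^2-b_m^2X_1^2.
\]
The first expression shows that $G$ is invariant under $S_3$.

\medskip\noindent\textbf{The lower bound.}
Put $x_m=(a_1a_2a_3)^2\ell_m/(2Qa_m^2X_1^2)$. By \eqref{eq:ab}, we have $x_m-x_{m+1}=-a_{m+2}^3b_{m+2}$. So $x=x_m+e_m$ does not depend on $m$, and
\[
P=\Bigl(x,\ \frac{(a_1a_2a_3)^2}{4Q^2X_1^3}\Bigr)
\]
is a point of $Gy^2=f(x)$ with $x$ nonconstant.

A point $(x,y)$ of this twist defines a morphism $(X,Y)\mapsto(x,yY)$ from the genus $2$ curve $Y^2=G$ to $E$. Pulling back an invariant differential of $E$ gives an $S_3$-equivariant homomorphism from the group of points to the space of regular differentials, and the image of $P$ is nonzero. The regular differentials are $\lambda(X)\det(X,dX)/Y$, with $\lambda$ a linear form on $\Pi$. A $3$-cycle $\beta$ satisfies $1+\beta+\beta^2=0$ on them, so it has no rational eigenvalue. Hence $P$ and $P\circ\beta$ are independent.

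\medskip\noindent\textbf{The upper bound.}
For $m=1,2$, choose a place $w_m$ detecting $a_m$. Scaling $\ba$ does not change the isomorphism class of $E$, so we may assume that $\ba$ is primitive at both places. Then $w_m$ has type $T_m$ and $\ord_{w_m}(e_{m+1}-e_{m+2})=3$. By \eqref{eq:delta}, $\ord_{w_m}\delta$ is the map $N_m\colon V\to V$ with kernel and image $\langle T_m\rangle$.

Let $\xi=\kappa+\sum_\gamma L_\gamma\otimes v(\gamma)$ lie in $\cS(E,G)$, and put $h_m=\ord_{w_m}\kappa$. Apply $\ord_{w_m}$ to $\eta_\gamma(\xi)=0$ and use \eqref{eq:S3}. This gives
\[
v(\gamma s_m)=v(\gamma)+N_mv(\gamma)+h_m\qquad(m=1,2).
\]
Using this relation twice shows that $N_mh_m=0$, so $h_m\in\langle T_m\rangle$. Since $s_1$ and $s_2$ generate $S_3$, the function $v$ is determined by $v(1)$, $h_1$ and $h_2$. Therefore $\dim\cS(E,G)\le4$.

Every place detecting $a_m$ has type $T_m$, so Theorem \ref{thm:criterion} applies with $R=\emptyset$. It gives values $d=G(z)$, in infinitely many square classes, with $\dim\Sel_2(E^d)\le4$ and hence $\rank E^d(K)\le2$. By the lower bound and \cite[Theorem C]{Sil83}, equality holds for all but finitely many of these classes.
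\end{proof}

\end{document}
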